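\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\Irr{\operatorname{Irr}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Area{\operatorname{Area}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\irB}{\mathcal{B}}
\newcommand{\irN}{\mathcal{N}}
\newcommand{\irP}{\mathcal{P}}

\begin{document}

\title[One value of the commutator norm]{Maps on $C^*$-algebras preserving one value of the norm of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all surjections between the self-adjoint parts of two arbitrary $C^*$-algebras which preserve the relation $\|ab-ba\|=1$, or the relation $\|ab-ba\|\leq 1$, in both directions. No linearity or continuity is assumed. Such a map preserves the norm of every commutator, and in each irreducible representation it is a unitary or antiunitary conjugation up to signs and scalars. Consequently, among $C^*$-algebras without irreducible representations of dimension one or two, either relation is a complete invariant for Jordan $*$-isomorphism. We also show that every map of an infinite-dimensional real Hilbert space which preserves the area of parallelograms is a linear isometry up to signs. This answers a question of Geh\'er.
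\end{abstract}

\subjclass[2020]{Primary: 47B49, 46L05. Secondary: 46C05, 47B47, 51M25, 81R15.}
\keywords{Preserver problems, norm of commutators, $C^*$-algebra, Jordan isomorphism, area of parallelogram.}

\maketitle

\section{Introduction}

A symmetry can often be recognised from a single value of the quantity it preserves. Uhlhorn's form of Wigner's theorem is the standard example in quantum mechanics: a bijection between the projective spaces of two complex Hilbert spaces of dimension at least three which preserves orthogonality in both directions is induced by a unitary or antiunitary operator \cite{U}. Related results on unit distances and unit volumes can be found in \cite{RS,Ge2}. In this paper we prove such a theorem for the observables of an arbitrary $C^*$-algebra. The quantity in question is the norm of the commutator $[a,b]=ab-ba$, which measures how far two observables are from being compatible.

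We write $A_s$ for the self-adjoint part of a $C^*$-algebra $A$. For self-adjoint operators $S,T$ on a Hilbert space, $S\approx T$ will mean that $S-T$ or $S+T$ is a scalar operator. Our starting point is the following result. It was proved by Moln\'ar and Timmermann \cite{MT} for $\dim H\geq3$ and bijective maps, and by Geh\'er \cite[Theorem 2]{Ge1} in the remaining cases.

\begin{Theorem}[Moln\'ar--Timmermann, Geh\'er]
Let $H$ be a separable complex Hilbert space with $\dim H\geq2$, and let $\phi\colon\irB(H)_s\to\irB(H)_s$ satisfy $\|[\phi(S),\phi(T)]\|=\|[S,T]\|$ for all $S,T$. If $\dim H=\infty$, assume that $\phi$ is bijective. Then there is a unitary or antiunitary operator $U$ such that $\phi(S)\approx USU^*$ for all $S$.
\end{Theorem}

For variants on $\irB(H)$ and on matrix algebras see \cite{CLP,GN,HH,LPS}. In dimension at least three the proof rests on the description of commutativity preservers (see \cite{MS}) and on computations with rank-one projections. A general $C^*$-algebra need not contain any nontrivial projection, and we know of no earlier version of the theorem in that setting. (A different nonlinear problem on $A_s$, concerning spectra of products, was solved by Mori and Oi \cite{MO}.)

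Our main result removes all restrictions on the algebras and needs only one value of the norm. Let $\Irr(A)$ contain one representation $\pi\colon A\to\irB(H_\pi)$ from each equivalence class of irreducible representations of dimension at least two.

\begin{theorem}\label{T:main}
Let $A$ and $B$ be $C^*$-algebras, and let $\phi\colon A_s\to B_s$ be a surjection. The following are equivalent.
\begin{itemize}
\item[(i)] For all $a,b\in A_s$ we have $\|[a,b]\|=1\iff\|[\phi(a),\phi(b)]\|=1$.
\item[(ii)] For all $a,b\in A_s$ we have $\|[a,b]\|\leq1\iff\|[\phi(a),\phi(b)]\|\leq1$.
\item[(iii)] For all $a,b\in A_s$ we have $\|[\phi(a),\phi(b)]\|=\|[a,b]\|$.
\item[(iv)] There are a bijection $\pi\mapsto\pi'$ of $\Irr(A)$ onto $\Irr(B)$ and unitary or antiunitary operators $U_\pi\colon H_\pi\to H_{\pi'}$ such that
\[
\pi'(\phi(a))\approx U_\pi\pi(a)U_\pi^*\qquad(a\in A_s,\ \pi\in\Irr(A)).
\]
\end{itemize}
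\end{theorem}

The equivalence of (i), (ii) and (iii) seems to be new even for $\irB(H)$. For simple unital algebras, (iv) says that $\phi(a)=\pm J(a)+f(a)1$, where $J$ is a $*$-isomorphism or a $*$-anti-isomorphism and $f$ is real-valued (Corollary \ref{C:prim}).

In general the operators $U_\pi$ fit together in the following sense. Let $A^\sharp$ be the intersection of the kernels of the irreducible representations of $A$ of dimension one or two, with $A^\sharp=A$ if there are none.

\begin{theorem}\label{T:Jordan}
If there is a surjection $\phi\colon A_s\to B_s$ satisfying {\rm(i)} or {\rm(ii)}, then $A^\sharp$ and $B^\sharp$ are Jordan $*$-isomorphic. If neither algebra has an irreducible representation of dimension one or two, then such a surjection exists if and only if $A$ and $B$ are Jordan $*$-isomorphic.
\end{theorem}

Thus the Jordan structure of these algebras is determined by an abstract graph, whose vertices are the observables and whose edges are the pairs commuting up to one fixed error.

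Geh\'er derived the two-dimensional case of the theorem above from a statement about
\[
\Area(x,y)=\sqrt{|x|^2|y|^2-\langle x,y\rangle^2}.
\]
He showed in \cite[Theorem 1]{Ge1} that a self-map of $\R^d$, $d\geq3$, which preserves this quantity is an orthogonal operator up to signs, and that the same holds for bijections in infinite dimensions. He asked whether bijectivity can be dropped, a question repeated in \cite{Ge2}, and whether it suffices to preserve the area $1$. We answer the first question in full, and the two-sided form of the second for surjections.

\begin{theorem}\label{T:area}
Let $E,E'$ be real inner product spaces of dimension at least three. Assume that $\phi\colon E\to E'$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\Area(\phi(x),\phi(y))=\Area(x,y)$ for all $x,y\in E$;
\item[(b)] $\phi$ is surjective, and $\Area(\phi(x),\phi(y))=1\iff\Area(x,y)=1$.
\end{itemize}
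Then $\phi(x)=\epsilon(x)Rx$, where $R$ is a linear isometry and $\epsilon\colon E\to\{-1,1\}$.
\end{theorem}

Our substitute for rank-one projections is the set of pointwise limits of the seminorms $a\mapsto\|[a,x]\|$. This set is defined by the commutator norm alone, and it contains the standard deviation of every pure state. The link between commutators and variances was exploited in \cite{MT}, and for $C^*$-algebras by Magajna \cite{Ma}, who compared two elements of one algebra. Our main task is to show that a map satisfying (iii) carries standard deviations of pure states to standard deviations of pure states. To reach (iii) from (i) or (ii), we transport the scalar multiplication of $B_s$ to $A_s$. It turns out to act by a power in each irreducible representation, and convexity forces the exponent to be $1$.

Section 2 contains the proofs. In Section 3 we give explicit forms for two classes of algebras, discuss the hypotheses and list some questions.

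\section{Proofs}

In proving Theorems \ref{T:main} and \ref{T:Jordan} we may assume that $A$ and $B$ are unital. Otherwise we adjoin a new unit to both and put $\phi(a+t1)=\phi(a)+t1$. We refer to \cite{Pe} for standard facts, and we use Kadison's transitivity theorem in the following form. Given finitely many inequivalent irreducible representations $\pi_j$, finite-dimensional subspaces $K_j\subseteq H_{\pi_j}$ and self-adjoint operators $T_j$ on $H_{\pi_j}$, there is an $a\in A_s$ with $\pi_j(a)=T_j$ on $K_j$ for all $j$. The same holds with ``unitary'' in place of ``self-adjoint''.

For self-adjoint operators $S,T$ and a unit vector $\xi$ put
\[
\Cov_\xi(S,T)=\operatorname{Re}\langle S\xi,T\xi\rangle-\langle S\xi,\xi\rangle\langle T\xi,\xi\rangle,\qquad \sigma(S,\xi)=\Cov_\xi(S,S)^{1/2}.
\]
If $P_\xi$ is the projection onto the span of $\xi$, then
\[
\sigma(S,\xi)=\|S\xi-\langle S\xi,\xi\rangle\xi\|=\|[S,P_\xi]\|.
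\]
This vanishes exactly when $\xi$ is an eigenvector of $S$. For a unit vector $\xi\in H_\pi$ and $a\in A_s$ we write $\sigma_\xi(a)=\sigma(\pi(a),\xi)$. The second assertion of (a) below is the Proposition of \cite{MT}.

\begin{lemma}\label{L:cov}
{\rm(a)} If $\Cov_\xi(S,T)=0$ for all unit vectors $\xi$, then $S$ or $T$ is scalar. If $\sigma(S,\xi)=\sigma(T,\xi)$ for all $\xi$, then $S\approx T$.

{\rm(b)} Let $\pi\in\Irr(A)$, and let $L\colon A_s\to\irB(H_\pi)_s$ be any map such that $\sigma(L(a),\xi)=\lambda(\xi)\sigma_\xi(a)$ for all $a$ and $\xi$. Then $\lambda$ is constant and $L(a)\approx\lambda\pi(a)$.
\end{lemma}

\begin{proof}
(a) Suppose that neither operator is scalar. Choose a finite-dimensional subspace on which neither $\langle S\xi,\xi\rangle$ nor $\langle T\xi,\xi\rangle$ is a multiple of $\|\xi\|^2$. On it we have the identity of real polynomials
\[
\|\xi\|^2\operatorname{Re}\langle S\xi,T\xi\rangle=\langle S\xi,\xi\rangle\langle T\xi,\xi\rangle,
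\]
which contradicts the irreducibility of $\|\xi\|^2$. For the second assertion consider $S+T$ and $S-T$.

(b) Let $\xi,\xi'$ be linearly independent. Take an orthonormal basis $e_1,e_2$ of their span with no member parallel to $\xi$ or $\xi'$. Choose $a$ so that $e_1,e_2$ are eigenvectors of $\pi(a)$ with eigenvalues $t_1\neq t_2$. Then they are eigenvectors of $L(a)$, with eigenvalues $t_1',t_2'$ say. Since $\sigma(\pi(a),\alpha e_1+\beta e_2)=|\alpha\beta||t_1-t_2|$, and similarly for $L(a)$, both $\lambda(\xi)$ and $\lambda(\xi')$ equal $|t_1'-t_2'|/|t_1-t_2|$. Now apply (a).
\end{proof}

In both algebras we write $N(a,b)=\|[a,b]\|$ and $p_x=N(\cdot,x)$. With $N_\pi(a,b)=\|\pi([a,b])\|$ we have
\begin{equation}\label{E:sup}
N(a,b)=\sup\{N_\pi(a,b)\colon\pi\in\Irr(A)\}.
\end{equation}
Hence (iv) implies (iii), which in turn implies (i) and (ii).

Let $\|p_x\|$ be the supremum of $p_x$ on the unit ball of $A_s$. Let $\irN_R(A)$ be the closure of $\{p_x\colon x\in A_s,\ \|p_x\|\leq R\}$ under pointwise convergence on $A_s$. This is a compact set of continuous seminorms. Put $\irN(A)=\bigcup_R\irN_R(A)$.

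\begin{lemma}\label{L:N}
{\rm(a)} For $s\in\irN(A)$ there are a $C^*$-algebra $M$, containing $A$ unitally, and $T\in M_s$ such that $s=\|[\cdot,T]\|$. They can be chosen so that $\|[\cdot,uTv+vTu]\|\in\irN(A)$ whenever $u,v\in A$ are positive and $uv=0$.

{\rm(b)} For $\pi\in\Irr(A)$ and $T\in\irB(H_\pi)_s$ we have $\|[\pi(\cdot),T]\|\in\irN_{2\|T\|}(A)$. In particular $\sigma_\xi\in\irN_2(A)$.

{\rm(c)} Let $\rho$ be a pure state of $A$, with GNS representation $\pi$ and cyclic vector $\xi$. If $s\in\irN(A)$ vanishes on all positive $y$ with $\rho(y)=0$, then $s$ is a multiple of $\sigma_\xi$.
\end{lemma}

\begin{proof}
(a) Let $s=\lim p_{x_\alpha}$ with $\|p_{x_\alpha}\|\leq R$. Embed $A$ in the product $Q$ of the algebras $\irB(H_\pi)$ over all classes of irreducible representations. Kaplansky's density theorem gives $\|[\pi(x_\alpha),P_\xi]\|\leq R$ for all $\xi$, so the spectrum of $\pi(x_\alpha)$ has diameter at most $2R$. Thus $\|x_\alpha-z_\alpha\|\leq R$ for a self-adjoint central element $z_\alpha$ of $Q$. Let $M$ be the ultrapower of $Q$ along an ultrafilter containing the tails of the net, and let $T$ be the class of $(x_\alpha-z_\alpha)$. If $uv=0$, then $uTv+vTu$ is represented by the bounded net $ux_\alpha v+vx_\alpha u$ in $A_s$.

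(b) Regard $\irB(H_\pi)$ as a direct summand of $A^{**}$. Fix $a_1,\dots,a_n\in A_s$ and $\varepsilon>0$, and put $r_i=\|[a_i,T]\|$. Choose $f_i\in A^*$ of norm one with $\operatorname{Re}f_i([a_i,T])>r_i-\varepsilon$. Then $T$ lies in the weak$^*$ closure of the convex set
\[
O=\{x\in A_s\colon\|x\|\leq\|T\|,\ \operatorname{Re}f_i([a_i,x])>r_i-\varepsilon\text{ for all }i\}.
\]
It suffices to find $x\in O$ with $\|[a_i,x]\|<r_i+\varepsilon$ for all $i$. If there were none, separation in $A^n$ would give $g_i\in A^*$, not all zero, such that
\[
\sum_i\operatorname{Re}g_i([a_i,x])\geq\sum_i\|g_i\|(r_i+\varepsilon)\qquad(x\in O).
\]
Letting $x\to T$ gives a contradiction.

(c) Take $T$ as in (a). It commutes with the $C^*$-algebra
\[
A_\xi=\{y\in A\colon\pi(y)\xi=\pi(y^*)\xi=0\}.
\]
The linear map $\eta(a)=\pi(a)\xi-\rho(a)\xi$ from $A_s$ to $\xi^\perp$ has kernel $\R1+(A_\xi)_s$, so $s(a)$ depends only on $\eta(a)$. If $\|\eta(a)\|=\|\eta(b)\|$, choose a unitary $u\in A$ with $\pi(u)\xi=\xi$ and $\pi(u)\eta(a)=\eta(b)$. Since $u-1\in A_\xi$, it commutes with $T$, and so $s(b)=s(uau^*)=s(a)$. Thus $s(a)$ depends only on $\|\eta(a)\|=\sigma_\xi(a)$, and homogeneity finishes the proof.
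\end{proof}

Write $a\equiv b$ if $p_a=p_b$. As $N$ is symmetric, $p_a\leq p_b$ implies $s(a)\leq s(b)$ for all $s\in\irN(A)$. By the two lemmas, $a\equiv b$ therefore implies $\pi(a)\approx\pi(b)$ for all $\pi\in\Irr(A)$.

Suppose that $\phi$ satisfies (i), (ii) or (iii), and fix a right inverse $\psi\colon B_s\to A_s$ of $\phi$. It satisfies the same condition. A seminorm is determined by its unit sphere, and also by its unit ball. Hence $\phi$ and $\psi$ induce mutually inverse bijections between the $\equiv$-classes, and they preserve centrality. Only these properties of the pair $(\phi,\psi)$ will be used, so we may interchange $A$ and $B$. This is what ``by symmetry'' means below. We may assume that the algebras are not commutative.

\begin{proof}[Proof of Theorem \ref{T:main}, {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}]
Put
\[
F(a,b)=N(\phi(a),\phi(b)),\qquad\Delta_ra=\psi(r\phi(a))\quad(r>0),
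\]
and $\Sigma_a=\{x\colon p_a(x)=1\}$. Note that $\Delta_r\Delta_{r'}a\equiv\Delta_{rr'}a$ and $\Delta_1a\equiv a$.

For noncentral $a,b$ write $a\prec b$ if $p_a<p_b$ outside $\ker p_a\cap\ker p_b$. If two vectors $x,y$ lie outside a subspace, then one of the segments $[x,y]$, $[x,-y]$ avoids that subspace. So the intermediate value theorem gives
\begin{equation}\label{E:disjoint}
\Sigma_a\cap\Sigma_b=\emptyset\iff a\prec b\ \text{ or }\ b\prec a.
\end{equation}
Also, $p_a\leq p_b$ implies $N(a,b)\leq N(b,b)=0$.

\smallskip
\emph{Step 1. Under {\rm(i)} or {\rm(ii)} we have}
\begin{equation}\label{E:shear}
F(a+tb,b)=F(a,b),\qquad N(\Delta_ra,b)=N(a,\Delta_rb).
\end{equation}
Let $b$ be noncentral, $r>0$ and $c=\Delta_{1/r}b$. Under (i) the set $\{x\colon F(x,b)=r\}$ is $\Sigma_c$, and it is equal to or disjoint from $\Sigma_b$. Under (ii) the set $\{x\colon F(x,b)\leq r\}$ is the unit ball of $p_c$, and it contains or is contained in that of $p_b$. In both cases $p_b$ and $p_c$ are comparable, so $c$ commutes with $b$. These sets are therefore invariant under $x\mapsto x+tb$. This proves the first identity, which is trivial for central $b$.

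Shears generate $SL_2(\R)$ and $F$ is symmetric, so $F(ra,b)=F(a,rb)$. By symmetry $N(\psi(rd),\psi(e))=N(\psi(d),\psi(re))$ for $d,e\in B_s$. This gives the second identity.

\smallskip
\emph{Step 2. {\rm(i)} implies {\rm(ii)}.}
Let $r\neq1$. For noncentral $a$, \eqref{E:disjoint} gives $\Delta_ra\prec a$ or $a\prec\Delta_ra$. If $N(a,b)>0$, the first alternative means $N(\Delta_ra,b)<N(a,b)$, so by \eqref{E:shear} it holds for $a$ exactly when it holds for $b$. For any two noncentral elements there is a third that commutes with neither. Hence the alternative depends only on $r$. Let $\Gamma$ be the set of $r$ for which $\Delta_ra\prec a$. It is a multiplicative semigroup, and $\Gamma$, $\{1\}$, $\Gamma^{-1}$ partition $(0,\infty)$. If $F(a,b)=r>0$, then $N(\Delta_{1/r}a,b)=1$. Therefore
\begin{equation}\label{E:Gamma}
F(a,b)\in\Gamma\ \Rightarrow\ N(a,b)<1,\qquad F(a,b)\in\Gamma^{-1}\ \Rightarrow\ N(a,b)>1.
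\end{equation}
We claim that $\Gamma$ contains a nondegenerate interval.

Suppose first that $\Irr(B)$ does not consist of a single two-dimensional representation. Choose $d\in B_s$ which has eigenvalues $0,1$ in some irreducible representation, and eigenvalues $1,2$ in the same or another one. For small $\kappa>0$ the element $e=\kappa d(d-1)$ is noncentral and $e\prec d$. A suitable superposition $\xi$ of the first two eigenvectors has $\sigma_\xi(e)=0\neq\sigma_\xi(d)$, so $p_e$ is not a multiple of $p_d$. By the remark on segments, the values of $p_e$ on $\Sigma_d$ include a nondegenerate interval of positive numbers. By \eqref{E:disjoint}, $p_{\psi(e)}-1$ has constant sign on $\Sigma_{\psi(d)}$. So \eqref{E:Gamma} shows that this interval lies in $\Gamma$ or in $\Gamma^{-1}$, and the claim follows.

In the case just treated, the relation ``the spheres $\Sigma$ are equal or disjoint'' is not transitive on noncentral elements: consider $e/t$, $e$ and $d$, with $t$ in the above interval.

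Now let $\Irr(B)$ consist of a single two-dimensional representation. Identify traceless Hermitian $2\times2$ matrices with vectors of $\R^3$ by means of the Pauli matrices. The commutator norm becomes $2|u\times w|$, and the relation just mentioned becomes parallelism, which is transitive. It is then transitive in $A_s$ too, so $A$ is of the same kind as $B$. Since $\Delta_ra$ commutes with $a$, we have $\Delta_ra\equiv h(r)a$ with $h(r)>0$. By \eqref{E:shear} this number does not depend on the noncentral element $a$. Thus $h$ is multiplicative, and $N=h(F)$ wherever $F>0$.

For nonzero vectors $u,w$, the quotient $|u\times w|/(|u||w|)$ is a constant multiple of the Hilbert--Schmidt distance between the projections onto $\R u$ and $\R w$. Ptolemy's inequality therefore gives
\[
N_{12}N_{34}\leq N_{13}N_{24}+N_{14}N_{23},\qquad N_{ij}=N(a_i,a_j).
\]
Let $0<r<\sqrt2$. For a suitable $\alpha$, a common multiple of the four vectors $(\cos\alpha,\pm\sin\alpha,0)$, $(\cos\alpha,0,\pm\sin\alpha)$ yields $a_1,\dots,a_4$ with $F(a_1,a_2)=F(a_3,a_4)=r$ and $F=1$ on the other four pairs. Hence
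\begin{equation}\label{E:h}
h(r)\leq\sqrt2\qquad(0<r<\sqrt2).
\end{equation}
Multiplicativity gives $h\leq1$ on $(0,1)$, so $(0,1)\subseteq\Gamma$. The claim is proved.

The powers of an interval in $\Gamma$ cover all sufficiently small or all sufficiently large positive numbers. As $\Gamma^{-1}$ is a semigroup disjoint from $\Gamma$, it follows that $\Gamma=(0,1)$ or $\Gamma=(1,\infty)$. Suppose the latter. Choose $a,b$ with $F(a,b)=2$, and let $x=\psi(\phi(a)+t\phi(b))$ with $t>0$ small. Then $F(a,x)=2t<1$, whereas $F(a\pm b,x)$ is close to $F(a\pm b,a)=2$. By \eqref{E:Gamma} we get $N(a,x)>1$ and $N(a\pm b,x)<1$, contradicting the triangle inequality. So $\Gamma=(0,1)$, and $F>1$ implies $N>1$. By symmetry we obtain (ii).

\smallskip
\emph{Step 3. Under {\rm(ii)}, for each $\pi\in\Irr(A)$ there is a $\gamma(\pi)\geq0$ with}
\begin{equation}\label{E:power}
\pi(\Delta_ra)\approx r^{\gamma(\pi)}\pi(a)\qquad(a\in A_s,\ r>0).
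\end{equation}
Let $r<1$. Comparing unit balls gives $p_{\Delta_rx}\leq p_x$ for all $x$. For a unit vector $\xi\in H_\pi$ write $\sigma_\xi=\lim p_{x_\alpha}$ with $\|p_{x_\alpha}\|\leq2$. By \eqref{E:shear},
\[
\sigma_\xi\circ\Delta_r=\lim p_{\Delta_rx_\alpha}.
\]
This function belongs to $\irN(A)$ and is at most $\sigma_\xi$. It is nonzero, since the range of $\Delta_r$ meets every $\equiv$-class. Lemmas \ref{L:N}(c) and \ref{L:cov}(b) give $\pi(\Delta_ra)\approx\lambda(r)\pi(a)$ with $0<\lambda(r)\leq1$. The function $\lambda$ is multiplicative, hence monotone, hence a power. Taking inverses covers $r>1$.

\smallskip
\emph{Step 4. We have $\gamma=\gamma(\pi)\geq1$.}
By (ii), the functions $d\mapsto N(\psi(d),x)$ on $B_s$ have convex sublevel sets. Let $T\in\irB(H_\pi)_s$ and $q(d)=\|[\pi(\psi(d)),T]\|$. Lemma \ref{L:N}(b) and \eqref{E:power} give
\[
q((1-t)d+te)\leq\max\{q(d),q(e)\},\qquad q(rd)=|r|^\gamma q(d)
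\]
for $0<t<1$ and $r\neq0$. Writing each of $d+te$, $d$ and $te$ as a convex combination, we obtain
\begin{align}
q(d+te)&\leq\max\{(1-t)^{-\gamma}q(d),\,q(e)\},\label{E:q1}\\
q(d)&\leq\max\{(1-t)^{-\gamma}q(d+te),\,q(e)\},\label{E:q2}\\
t^\gamma q(e)&\leq2^\gamma\max\{q(d+te),\,q(d)\}.\label{E:q3}
\end{align}
Choose $a,b\in A_s$ such that $\pi(a),\pi(b)$ leave a two-dimensional subspace $K$ invariant and do not commute on it. Put $d=\phi(a)$ and $e=\phi(b)$. Taking for $T$ the projection onto $K$ in \eqref{E:q1}, we see that $\pi(\psi(d+te))$ leaves $K$ invariant too. Let $u,w,y_t\in\R^3$ be the traceless parts of the restrictions of these three operators to $K$.

Now let $T$ vanish on $K^\perp$ and correspond to $c\in\R^3$ on $K$. For $c$ in the nonempty open set where $|w\times c|<|u\times c|$, \eqref{E:q1} and \eqref{E:q2} give
\[
|y_t\times c|^2=|u\times c|^2+O(t)\qquad(t\to0).
\]
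A quadratic form is determined linearly by its values at finitely many points of this set. Hence $|y_t|^2I-y_t\otimes y_t=|u|^2I-u\otimes u+O(t)$. Taking traces, we get $y_t\otimes y_t=u\otimes u+O(t)$, and so $|y_t\times u|=O(t)$. But \eqref{E:q3} with $c=u$ gives $|y_t\times u|\geq(t/2)^\gamma|w\times u|$. Thus $\gamma\geq1$.

\smallskip
\emph{Step 5. {\rm(ii)} implies {\rm(iii)}.}
By \eqref{E:sup} and \eqref{E:power},
\[
F(a,b)\leq r\iff N(\Delta_{1/r}a,b)\leq1\iff N_\pi(a,b)\leq r^{\gamma(\pi)}\text{ for all }\pi.
\]
So $F\leq r$ implies $N\leq r$ when $r\leq1$, and $N\leq r$ implies $F\leq r$ when $r\geq1$. Both converses hold by symmetry. Hence $F=N$.
\end{proof}

From now on we assume (iii). By the uniform boundedness principle, $\|p_{\phi(x)}\|$ is bounded on every set on which $\|p_x\|$ is bounded. It follows that
\[
s\mapsto s\circ\psi\quad\text{is a bijection of $\irN(A)$ onto $\irN(B)$},
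\]
with inverse $s\mapsto s\circ\phi$.

For a set $Y$ of self-adjoint elements, $Y'$ denotes its commutant inside the ambient algebra. Call $C\subseteq B$ a \emph{context} if $C=Y''$ for a commuting set $Y\subseteq B_s$. This is a commutative unital $C^*$-algebra. Since $\phi$ preserves commutativity in both directions, $\phi^{-1}(Y'\cap B_s)=\psi(Y)'\cap A_s$. Likewise $\phi^{-1}(C_s)=D_s$, where $D=\psi(Y)''$ is a context in $A$.

In the next three lemmas we fix $\pi\in\Irr(A)$ and put $H=H_\pi$, $\Psi=\pi\circ\psi$. Since $\Psi(\phi(a))\approx\pi(a)$, the linear span of $\Psi(C_s)$ and $I$ is $\pi(D)$. Similarly, the span of $\Psi(Y'\cap B_s)$ and $I$ is the $C^*$-algebra $\pi(\psi(Y)')$. The localisation in the following proof is related to the argument of \cite[Section 5]{BMS}.

\begin{lemma}\label{L:context}
Let $C,D$ be as above, and assume that the character space $X$ of $\pi(D)$ has at least two points. There are $c>0$ and a unital $*$-homomorphism $\theta\colon C\to\irB(H)$ such that
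\begin{equation}\label{E:theta}
\Psi(b)\approx c\,\theta(b)
\end{equation}
for all $b\in C_s$. The range of $\theta$ is $\pi(D)$. The pair $(c,\theta)$ is unique if $|X|\geq3$, and unique up to interchanging the two points of $X$ if $|X|=2$.
\end{lemma}

\begin{proof}
Let $\chi\neq\chi'$ be in $X$. Take unit vectors $\xi,\xi'$ in the spectral subspaces of disjoint neighbourhoods of $\chi,\chi'$, and consider $\sigma_{(\xi+\xi')/\sqrt2}$. Shrinking the neighbourhoods and using the compactness of $\irN_2(A)$, we find $s_0\in\irN(A)$ with $s_0=|\chi\circ\pi-\chi'\circ\pi|$ on $D_s$. Put $s=s_0\circ\psi$. A seminorm dominated by the modulus of a linear functional is a multiple of that modulus. Therefore
\begin{equation}\label{E:minimal}
\text{if $s_1\in\irN(B)$ and $s_1\leq s$ on $C_s$, then $s_1$ is a multiple of $s$ on $C_s$.}
\end{equation}

Write $s=\|[\cdot,T]\|$ as in Lemma \ref{L:N}(a), and view the elements of $C$ as functions on its character space. There are positive $u,v\in C$ with disjoint supports and $uTv\neq0$. Otherwise, in a faithful representation of $M$, the operator $T$ would commute with the regular spectral measure of $C$, and $s$ would vanish on $C_s$. Compactness and partitions of unity now give characters $\nu\neq\nu'$ of $C$ such that $u,v$ can be chosen with supports in arbitrarily small neighbourhoods of $\nu$ and $\nu'$.

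For such $u,v$, taken of norm at most one, let $s_1=\|[\cdot,uTv+vTu]\|\in\irN(B)$. If $b\in C_s$ and $y=u[b,T]v$, then $y^2=0$, and so
\[
s_1(b)=\|y-y^*\|=\|y\|\leq s(b).
\]
Moreover $y=b\,uTv-uTv\,b$, whence
\[
\Big|\frac{s_1(b)}{\|uTv\|}-|\nu(b)-\nu'(b)|\Big|\leq\sup_{\supp u}|b-\nu(b)|+\sup_{\supp v}|b-\nu'(b)|.
\]
Shrinking the supports and applying \eqref{E:minimal}, we obtain
\begin{equation}\label{E:pairs}
|\chi(\Psi(b))-\chi'(\Psi(b))|=|\ell_{\chi\chi'}(b)|\quad(b\in C_s),\qquad\ell_{\chi\chi'}=c_{\chi\chi'}(\nu-\nu'),
\end{equation}
with $c_{\chi\chi'}>0$.

Think of $\{\nu,\nu'\}$ as an edge attached to the pair $\{\chi,\chi'\}$. Different pairs get different edges, because their functions $|\chi-\chi'|$ on $\pi(D)_s$ are not proportional. For three points of $X$, the product of the four linear forms $\ell_{12}\pm\ell_{23}\pm\ell_{13}$ vanishes by \eqref{E:pairs}, so one of these forms is zero. Characters are linearly independent, so the three edges form a triangle and their constants agree. Thus all constants have the same value $c$.

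Let $|X|\geq3$ and fix $\chi$. The edges attached to the pairs containing $\chi$ meet pairwise. No three of them form a triangle, since the triangle on the edges of $\{\chi,\chi_1\}$ and $\{\chi,\chi_2\}$ is completed by the edge of $\{\chi_1,\chi_2\}$. Hence they have a unique common vertex $\nu_\chi$. Looking at a triangle, we see that the edge of $\{\chi,\chi'\}$ is $\{\nu_\chi,\nu_{\chi'}\}$. If $|X|=2$, we label the only edge in this way, with two possible choices.

By \eqref{E:pairs}, the real functions $\chi\mapsto\chi(\Psi(b))$ and $\chi\mapsto c\nu_\chi(b)$ agree up to a sign and an additive constant. So the second is continuous, and $\chi(\theta(b))=\nu_\chi(b)$ defines a $*$-homomorphism satisfying \eqref{E:theta}. Conversely, any pair satisfying \eqref{E:theta} has $\theta(C)=\pi(D)$, and gives \eqref{E:pairs} with $\ell_{\chi\chi'}=c(\chi\circ\theta-\chi'\circ\theta)$. This proves uniqueness.
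\end{proof}

Call $b\in B_s$ \emph{regular} if the spectrum of $\Psi(b)$ has at least $\min\{3,\dim H\}$ points. The next lemma passes from commutative to noncommutative subalgebras.

\begin{lemma}\label{L:commutant}
Let $b_0$ be regular. There are $c>0$ and a unital Jordan $*$-homomorphism $\theta$ of $\{b_0\}'$ onto $\pi(\{\psi(b_0)\}')$ which satisfies \eqref{E:theta} on self-adjoint elements and is multiplicative on every context containing $b_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:context} to $\{b_0\}''$. By its uniqueness statement, the resulting pair $(c,\theta)$ has exactly one extension to each context containing $b_0$, and these extensions are compatible with inclusions. Using the contexts $\{b_0,b\}''$, we define $\theta(b)$ for every self-adjoint $b\in\{b_0\}'$. The map $\theta$ is linear and multiplicative on commuting elements. It remains to prove that it is additive.

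Let $\xi\in H$ be a unit vector. The function $s=\sigma_\xi\circ\psi$ is a seminorm on $B_s$, and $s(b)=c\,\sigma(\theta(b),\xi)$ for self-adjoint $b\in\{b_0\}'$. Assume $s(b_0)>0$. The Hahn--Banach theorem gives a linear functional $g\leq s$ with $g(b_0)=s(b_0)$. The function
\[
t\mapsto s(b_0+tb)=c\,\sigma(\theta(b_0)+t\theta(b),\xi)
\]
is differentiable at $0$, so its derivative there is $g(b)$. This means
\[
c^2\Cov_\xi(\theta(b_0),\theta(b))=s(b_0)g(b).
\]
Hence $b\mapsto\Cov_\xi(\theta(b_0),\theta(b))$ is additive. If $s(b_0)=0$, this function is zero.

Since $\theta(b_0)$ is not scalar, Lemma \ref{L:cov}(a) shows that
\[
R(b_1,b_2)=\theta(b_1+b_2)-\theta(b_1)-\theta(b_2)
\]
is always scalar. But then $\theta(b_0)R(b_1,b_2)=R(b_0b_1,b_0b_2)$ is scalar as well, which forces $R(b_1,b_2)=0$. Extend $\theta$ complex linearly. Its range is as stated by \eqref{E:theta}.
\end{proof}

We come to the central step. The elements $u,v$ in its proof are modelled on the excision of pure states in \cite{AAP}.

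\begin{lemma}\label{L:pure}
For every unit vector $\xi\in H$ there is a unit vector $\xi'$ in the space of some member of $\Irr(B)$ such that $\sigma_\xi\circ\psi$ is a positive multiple of $\sigma_{\xi'}$.
\end{lemma}

\begin{proof}
The index $j$ runs over $0,1,2$, or over $0,1$ if $\dim H=2$. Choose orthonormal vectors $\xi_j$ with $\xi_0=\xi$, and $a\in A_s$ with $\pi(a)\xi_j=j\xi_j$. Let $a_0=f(a)$, where $f$ is real, continuous and equal to $j$ near $j$. Let $h=g(a)$, where $g$ is continuous, $0\leq g\leq1$, $g(0)=1$ and $fg=0$. Then $hAh\subseteq\{a_0\}'$ and $\pi(h)\xi=\xi$.

The element $b_0=\phi(a_0)$ is regular. Let $\theta_0$ be the map of Lemma \ref{L:commutant} for $b_0$. Then $\theta_0(b_0)\xi_j=t_j\xi_j$ with distinct numbers $t_j$. Repeat the construction in $B$: put $b_1=f_1(b_0)$ and $e=g_1(b_0)$, where $f_1=j$ near $t_j$, $0\leq g_1\leq1$, $g_1(t_0)=1$ and $f_1g_1=0$. Then $b_1$ is regular, and $B_1=\{b_1\}'$ contains $\{b_0\}'$ and $eBe$. Let $\theta$ be the map of Lemma \ref{L:commutant} for $b_1$. By Lemma \ref{L:context} it agrees with $\theta_0$ on $\{b_0\}''$, after an interchange if $\dim H=2$. In particular $\theta(e)\xi=\xi$ and $\theta(b_1)\neq0$.

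The $C^*$-algebra $\theta(B_1)$ contains $\pi(hAh)$. Its strong closure therefore contains $P_\xi$, so $\xi$ defines a pure state on it. It follows that
\[
\rho(b)=\langle\theta(b)\xi,\xi\rangle
\]
is a pure state of $B_1$. Indeed, a positive functional below $\rho$ vanishes on $\ker\theta$ by the Cauchy--Schwarz inequality, so it descends to a positive functional on $\theta(B_1)$ below the vector state. Extend $\rho$ to a pure state of $B$. The seminorm $s=\sigma_\xi\circ\psi\in\irN(B)$ is nonzero. By Lemma \ref{L:N}(c) it suffices to show that $s(y)=0$ whenever $y\in B$, $0\leq y\leq1$ and $\rho(y)=0$.

Put $k=e(1-y)e\in B_1$. Then $0\leq k\leq1$, $\rho(k)=1$ and $kb_1=0$. For $0<\varepsilon<1$ choose $u,v$ with $uv=v$, obtained from $k$ by continuous $[0,1]$-valued functions which vanish on $[0,1-\varepsilon]$ and equal $1$ at $1$. We have
\[
u(1-e^2)u+ueyeu=u(1-k)u\leq\varepsilon.
\]
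As $(1-e)^2\leq1-e^2$, both $\|(1-e)u\|$ and $\|yeu\|$ are at most $\sqrt\varepsilon$. So $\|yu\|\leq2\sqrt\varepsilon$, and $z=(1-u)y(1-u)$ tends to $y$ as $\varepsilon\to0$. It is therefore enough to prove $s(z)=0$. Note that $zv=0$.

Consider the convex set
\[
W=\{vxv\colon x\in B_1,\ 0\leq x\leq1,\ \rho(x)=1\}.
\]
Every $w\in W$ satisfies $zw=0$, $\theta(w)\xi=\xi$ and $\theta(w)\theta(b_1)=0$. So the spectrum of $\theta(w)$ contains $0$ and $1$.

Suppose that it contains a third point for some $w\in W$. Then $w$ is regular, and its map $\theta_w$ from Lemma \ref{L:commutant} agrees with $\theta$ on $\{w\}''$, by the uniqueness in Lemma \ref{L:context}. Since $z\in\{w\}'$, we get $\theta_w(z)\xi=\theta_w(zw)\xi=0$. Hence $s(z)=0$.

Otherwise $\theta(W)$ is a convex set of projections, so it consists of a single projection $Q$. As $v^2\in W$, we have $\theta(v)=Q$. Thus $Q\theta(x)Q=Q$ for every $x$ occurring in the definition of $W$. We claim that $Q=P_\xi$. If not, take a unit vector $\zeta\perp\xi$ in the range of $Q$. Since $\pi(h)\zeta\perp\xi$, there is an $a_1\in A$ with $0\leq a_1\leq1$, $\pi(a_1)\xi=\xi$ and $\pi(a_1h)\zeta=0$. Lift $\pi(ha_1h)$ through $\theta$ to an $x\in B_1$ with $0\leq x\leq1$. Then $\rho(x)=1$ and $\theta(x)\zeta=0$, contradicting $Q\theta(x)Q=Q$. So $\Psi(v)\approx cP_\xi$. Since $\Psi(z)$ commutes with $\Psi(v)$, we again obtain $s(z)=0$.
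\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, {\rm(iii)}$\Rightarrow${\rm(iv)}]
Let $\irP(A)$ be the set of the seminorms $\sigma_\xi$, where $\xi\in H_\pi$ is a unit vector and $\pi\in\Irr(A)$, taken up to positive multiples. By Lemma \ref{L:pure} and symmetry, $s\mapsto s\circ\psi$ is a bijection of $\irP(A)$ onto $\irP(B)$. By Kadison's theorem, two unit vectors give the same point exactly when they are parallel, or are orthogonal vectors of one two-dimensional $H_\pi$.

Join two distinct points $s_1,s_2$ if infinitely many points of $\irP(A)$ vanish on $\ker s_1\cap\ker s_2$, and do the same in $\irP(B)$. Our bijection preserves this relation in both directions. For $s_i=\sigma_{\xi_i}$, the common kernel consists of the elements having both $\xi_1$ and $\xi_2$ as eigenvectors. If these vectors lie in the same space and are not orthogonal, then the two eigenvalues agree, so every unit vector in their span is an eigenvector. In all other cases Kadison's theorem shows that a further common eigenvector must span the orthogonal complement of $\{\xi_1,\xi_2\}\cap H_\pi$ in some $H_\pi$. This leaves finitely many points.

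Thus distinct points are joined exactly when they are given by nonorthogonal vectors of the same space. The connected components of the graph correspond to the members of $\Irr(A)$, and a component is a complete graph exactly when $\dim H_\pi=2$. We obtain a bijection $\pi\mapsto\pi'$ of $\Irr(A)$ onto $\Irr(B)$ which preserves two-dimensionality in both directions. By Lemma \ref{L:cov}(a),
\begin{equation}\label{E:fibres}
\pi(a)\approx\pi(b)\iff\pi'(\phi(a))\approx\pi'(\phi(b)).
\end{equation}

Next we observe that
\[
N_\pi(a,b)=\inf\{N(a,x)\colon x\in A_s,\ \pi(x)\approx\pi(b)\}.
\]
The inequality $\leq$ is clear. For the other one take $x=(1-e_\alpha)b(1-e_\alpha)$, where $(e_\alpha)$ is a quasi-central approximate unit of $\ker\pi$. The same formula holds in $B$, so (iii) and \eqref{E:fibres} give
\begin{equation}\label{E:local}
N_{\pi'}(\phi(a),\phi(b))=N_\pi(a,b).
\end{equation}

Let $\dim H_\pi\geq3$. On the corresponding component we have a bijection of projective spaces which preserves orthogonality in both directions. By Uhlhorn's theorem it is induced by a unitary or antiunitary operator $U_\pi$. Lemma \ref{L:cov}(b), applied to $L(a)=U_\pi^*\pi'(\phi(a))U_\pi$, gives $L(a)\approx\lambda\pi(a)$ with $\lambda>0$. By \eqref{E:local}, $\lambda=1$.

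Let $\dim H_\pi=2$. For each Hermitian matrix $S$ choose $a_S\in A_s$ with $\pi(a_S)=S$. By \eqref{E:local}, the map $S\mapsto\pi'(\phi(a_S))$ preserves the norm of commutators. Geh\'er's theorem, quoted in the Introduction, provides $U_\pi$. By \eqref{E:fibres}, the resulting formula holds for every $a\in A_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Jordan}]
We use (iv). Let $V$ be the set of $a\in A_s$ for which some $J(a)\in B_s$ is annihilated by all characters of $B$ and satisfies
\[
\pi'(J(a))=U_\pi\pi(a)U_\pi^*\qquad(\pi\in\Irr(A)).
\]
This element is unique, $V$ is a closed real Jordan subalgebra, and $J$ is a contractive Jordan homomorphism on it. Signs and scalars disappear from the square of a commutator. So $[a,b]^2\in V$ for all $a,b\in A_s$, with $J([a,b]^2)=[\phi(a),\phi(b)]^2$.

Let $G\subseteq V$ be the closed real Jordan algebra generated by these squares. It is invariant under inner $*$-automorphisms, and differentiation gives $i[A_s,G]\subseteq G$. Hence $C=G+iG$ is a $C^*$-subalgebra with $[A,C]\subseteq C$. We use a standard computation of Herstein \cite{He}. For $c,d\in C$ and $x,y\in A$ we have
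\[
[c,d]x=[c,dx]-d[c,x]\in C,\qquad y[c,d]x=[y,[c,d]x]+[c,d]xy\in C.
\]
So $C$ contains the closed ideal generated by $[C,C]$. An irreducible representation annihilates this ideal exactly when the images of the squares $[a,b]^2$ commute. In dimensions one and two these images are scalar. In higher dimensions they do not all commute. Indeed, by Kadison's theorem, $-\pi([a,b]^2)$ can act on a given three-dimensional subspace as any rank-two projection of that subspace. The ideal is therefore $A^\sharp$.

Thus $J$ is defined on $(A^\sharp)_s$. It maps this set into $B^\sharp$, because $\dim H_{\pi'}=\dim H_\pi$. The same construction for $\psi$ and the operators $U_\pi^*$ gives its inverse. The complex linear extension of $J$ is the required Jordan $*$-isomorphism.

Conversely, a Jordan $*$-isomorphism is isometric and preserves the Jordan polynomial $[a,b]^2=a(bab)+(bab)a-ab^2a-ba^2b$. Hence it satisfies (iii).
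\end{proof}

\begin{proof}[Proof of Theorem \ref{T:area}]
Assume (a). Put $\hat x=(|x|^2,x\otimes x)$, and equip $\R\oplus(E\otimes E)$ and $\R\oplus(E'\otimes E')$ with the Lorentz form
\[
\beta((t,S),(t',S'))=tt'-\langle S,S'\rangle.
\]
Then $\beta(\hat x,\hat y)=\Area(x,y)^2$. Let $x,y\in E$ be linearly independent. We have $\widehat{x+y}+\widehat{x-y}-2\hat x-2\hat y=0$. So the vector
\[
v=\widehat{\phi(x+y)}+\widehat{\phi(x-y)}-2\widehat{\phi(x)}-2\widehat{\phi(y)}
\]
is $\beta$-orthogonal to every $\widehat{\phi(z)}$. In particular $\beta(v,v)=0$ and $\beta(v,w)=0$, where $w=\widehat{\phi(x)}+\widehat{\phi(y)}$. Since $\beta(w,w)>0$, the form $\beta$ is negative definite on the orthogonal complement of $w$. Hence $v=0$.

The tensor component of $v=0$ shows that a vector orthogonal to $\phi(x)$ and $\phi(y)$ is orthogonal to $\phi(x+y)$. Thus $\phi(x+y)$ lies in the span of $\phi(x)$ and $\phi(y)$. Also, (a) gives $\phi(0)=0$ and $\phi(\R x)\subseteq\R\phi(x)$. Consequently $\phi$ maps each three-dimensional subspace into a three-dimensional subspace. Geh\'er's theorem for $\R^3$ now gives $|\langle\phi(x),\phi(y)\rangle|=|\langle x,y\rangle|$ for all $x,y$. By the real, non-bijective form of Wigner's theorem \cite{MP}, such a map is a linear isometry up to signs.

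Assume (b), and put $N=\Area$, $F(x,y)=\Area(\phi(x),\phi(y))$. Step 1 above uses only that $N$ is symmetric, vanishes on the diagonal and is a seminorm in each variable. The derivation of \eqref{E:h} applies as well, since vectors spanning zero area are parallel and Ptolemy's inequality holds in every dimension. We obtain $N=h(F)$ wherever $F>0$, with a nontrivial multiplicative function $h$ satisfying \eqref{E:h}. Hence $h(r)=r^\gamma$ with $0<\gamma\leq1$. By symmetry $F=N^{\gamma'}$ wherever $N>0$, with $0<\gamma'\leq1$. As $\gamma\gamma'=1$, we get $F=N$, which is (a).
\end{proof}

\section{Remarks and open problems}

For the most familiar algebras, (iv) can be written without representations. The first corollary covers all noncommutative simple unital $C^*$-algebras, and $\irB(H)$ for a Hilbert space of any dimension at least two.

\begin{corollary}\label{C:prim}
Let $A$ be a noncommutative unital $C^*$-algebra with a faithful irreducible representation, and let $B$ be unital with trivial centre. A surjection $\phi\colon A_s\to B_s$ satisfies the conditions of Theorem \ref{T:main} if and only if
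\[
\phi(a)=\tau(a)J(a)+f(a)1\qquad(a\in A_s),
\]
where $J\colon A\to B$ is a $*$-isomorphism or a $*$-anti-isomorphism, $\tau(a)\in\{-1,1\}$ and $f(a)\in\R$.
\end{corollary}

\begin{proof}
Let $\pi\in\Irr(A)$ be faithful. If $\pi'(\phi(a))=0$, then $a$ is scalar, so $\phi(a)$ is central and therefore zero. Thus $\pi'$ is faithful. By (iv) and surjectivity, $\pi'(B_s)=U_\pi\pi(A_s)U_\pi^*$, and conjugation by $U_\pi$ defines $J$. The converse is clear.
\end{proof}

\begin{corollary}
Let $A,B$ be von Neumann algebras without direct summands of type $\mathrm{I}_1$ or $\mathrm{I}_2$. A surjection $\phi\colon A_s\to B_s$ satisfies the conditions of Theorem \ref{T:main} if and only if $\phi(a)=\tau(a)J(a)+z(a)$, where $J$ is a Jordan $*$-isomorphism, $\tau(a)$ and $z(a)$ are self-adjoint central elements, and $\tau(a)^2=1$.
\end{corollary}

\begin{proof}
Here $A^\sharp=A$ and $B^\sharp=B$. Take $J$ from the proof of Theorem \ref{T:Jordan}, and put $u=\phi(a)+J(a)$, $w=\phi(a)-J(a)$. In each irreducible representation one of these is scalar, so $[u,B]B[w,B]=0$. Let $e$ be the unit of the weak$^*$ closed ideal generated by $[u,B]$. Then $u(1-e)$ and $we$ are central, and
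\[
\phi(a)=(2e-1)J(a)+u(1-e)+we.
\]
The converse is clear.
\end{proof}

Neither surjectivity nor the two directions in (i) can be omitted from Theorem \ref{T:main}. Let $H$ be separable and infinite-dimensional, and identify $H\oplus H$ with $H$. The map $S\mapsto S\oplus\sin S$ satisfies (iii), because $\|[\sin S,T]\|\leq\|[S,T]\|$. It sends a nontrivial projection to an operator with three spectral points, so (iv) fails. Thus part (a) of Theorem \ref{T:area} has no analogue for commutators. Next, send every nonscalar $S$ to $S\oplus0$, and map the scalars bijectively onto the remaining self-adjoint operators. This bijection satisfies the implications from left to right in (i) and (ii), but it does not satisfy (iii).

Some questions are not settled here. Both examples need infinite dimensions, and we have not treated the one-directional problem raised at the end of \cite{Ge1}. Its analogue for commutators is the following. If a map on the Hermitian $n\times n$ matrices, $n\geq3$, sends pairs with $\|[S,T]\|=1$ to such pairs, must it have the standard form on nonscalar matrices? It would also be interesting to have a version of Theorem \ref{T:main} for unitarily invariant norms on semifinite factors. Finally, by rescaling, the value $1$ may be replaced by any positive number. We do not know whether the value $0$, that is, commutativity alone, determines a simple unital $C^*$-algebra up to Jordan $*$-isomorphism.

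\begin{thebibliography}{99}

\bibitem{AAP} C.~A.~Akemann, J.~Anderson and G.~K.~Pedersen, Excising states of $C^*$-algebras, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

\bibitem{BMS} M.~Bre\v sar, B.~Magajna and \v S.~\v Spenko, Identifying derivations through the spectra of their values, arXiv:1204.4942.

\bibitem{CLP} J.~Cui, C.-K.~Li and Y.-T.~Poon, Preservers of unitary similarity functions on Lie products of matrices, arXiv:1410.6213.

\bibitem{Ge1} Gy.~P.~Geh\'er, Maps on real Hilbert spaces preserving the area of parallelograms and a preserver problem on self-adjoint operators, \emph{J. Math. Anal. Appl.} \textbf{422} (2015), 1402--1413.

\bibitem{Ge2} Gy.~P.~Geh\'er, On $n$-norm preservers and the Aleksandrov conservative $n$-distance problem, arXiv:1507.05046.

\bibitem{GN} Gy.~P.~Geh\'er and G.~Nagy, Maps on classes of Hilbert space operators preserving measure of commutativity, arXiv:1407.0917.

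\bibitem{HH} K.~He and J.~Hou, Non-linear maps on self-adjoint operators preserving numerical radius and numerical range of Lie product, arXiv:1411.5891.

\bibitem{He} I.~N.~Herstein, \emph{Topics in Ring Theory}, University of Chicago Press, 1969.

\bibitem{LPS} C.-K.~Li, E.~Poon and N.-S.~Sze, Preservers for norms of Lie product, \emph{Oper. Matrices} \textbf{3} (2009), 187--203.

\bibitem{Ma} B.~Magajna, Variance of operators and derivations, arXiv:1302.1958.

\bibitem{MP} Gy.~Maksa and Zs.~P\'ales, Wigner's theorem revisited, \emph{Publ. Math. Debrecen} \textbf{81} (2012), 243--249.

\bibitem{MS} L.~Moln\'ar and P.~\v Semrl, Nonlinear commutativity preserving maps on self-adjoint operators, \emph{Q. J. Math.} \textbf{56} (2005), 589--595.

\bibitem{MT} L.~Moln\'ar and W.~Timmermann, Transformations on bounded observables preserving measure of compatibility, \emph{Int. J. Theor. Phys.} \textbf{50} (2011), 3857--3863.

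\bibitem{MO} M.~Mori and S.~Oi, Multiplicatively spectrum-preserving maps on $C^*$-algebras, arXiv:2404.04563.

\bibitem{Pe} G.~K.~Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{RS} T.~M.~Rassias and P.~\v Semrl, On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings, \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993), 919--925.

\bibitem{U} U.~Uhlhorn, Representation of symmetry transformations in quantum mechanics, \emph{Ark. Fysik} \textbf{23} (1963), 307--340.

\end{thebibliography}

\end{document}
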